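\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\newcommand\RH{\widetilde{\HH}}
\newcommand\Z{\mathbb{Z}}
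\newcommand\bbF{\mathbb{F}}
\newcommand\bB{\mathbf{B}}
\newcommand\bG{\mathbf{G}}
\newcommand\bL{\mathbf{L}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bU{\mathbf{U}}
\newcommand\bb{\mathbf{b}}
\newcommand\Tits{\mathcal{T}}
\newcommand\ty[1]{\mathrm{#1}}

\title[Homological vanishing for the Steinberg representation]{A short proof of homological vanishing for the Steinberg representation of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller--Patzt--Putman proved that the Steinberg homology of a connected reductive group over a field
is zero in a range of degrees determined by its relative root system.  We give a short proof that
handles all root systems at once.  It combines one short exact sequence, a calculation with triangles
in a projective plane, and an induction on the Dynkin diagram.  The range obtained is never smaller than theirs, and
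it is larger in types $\ty{B}$, $\ty{C}$, $\ty{BC}$ of odd rank, in type $\ty{D}$ of even rank,
and in types $\ty{E}$ and $\ty{F}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $\bG$ be a connected reductive group over a field $k$.  The homology of the abstract group $\bG(k)$
with coefficients in its Steinberg representation is zero in low degrees.  This is due to
Ash--Putman--Sam \cite{AshPutmanSam} for the split classical groups and to
Miller--Patzt--Putman \cite{MillerPatztPutman} in general.  The purpose of this paper is to
give a simpler proof of the general theorem.

\subsection{Tits building and Steinberg representation}

Write $\Tits(\bG)$ for the Tits building, whose simplices correspond to the proper parabolic $k$-subgroups
of $\bG$.  Its dimension is $n-1$, where $n$ is the semisimple $k$-rank of $\bG$.  The {\em Steinberg representation} over
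a commutative ring $\bbF$ is the $\bG(k)$-module
\[\St(\bG;\bbF) = \RH_{n-1}(\Tits(\bG);\bbF).\]
We abbreviate $\St(\bG;\Z)$ to $\St(\bG)$.

\subsection{Main theorem}

Table \ref{table:bounds} assigns two integers $\bb(\Phi) \leq \bb'(\Phi)$ to each irreducible root system $\Phi$.
If $\Phi$ has irreducible components $\Phi_1,\ldots,\Phi_m$ with $m \geq 0$, put
\[\bb(\Phi) = (m-1) + \sum_{j=1}^m \bb(\Phi_j) \quad \text{and} \quad \bb'(\Phi) = (m-1) + \sum_{j=1}^m \bb'(\Phi_j).\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c}
$\Phi$ & $\bb(\Phi)$ & $\bb'(\Phi)$ \\
\hline\hline
$\ty{A}_n$                          & $\lfloor (n-1)/2 \rfloor$ & $\lfloor (n-1)/2 \rfloor$ \\
$\ty{B}_n$, $\ty{C}_n$, $\ty{BC}_n$ & $\lfloor (n-2)/2 \rfloor$ & $\lfloor (n-1)/2 \rfloor$ \\
$\ty{D}_n$                          & $\lfloor (n-3)/2 \rfloor$ & $\lfloor (n-2)/2 \rfloor$ \\
$\ty{G}_2$, $\ty{F}_4$, $\ty{E}_6$, $\ty{E}_7$, $\ty{E}_8$ & $0,0,0,0,0$ & $0,1,2,2,3$ \\
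\hline
\end{tabular}
\medskip
\caption{The bound $\bb$ of \cite{MillerPatztPutman} and the bound $\bb'$ proved here.}
\label{table:bounds}
\end{table}

The theorem of Miller--Patzt--Putman, in the stronger of its two forms, reads as follows.

\begin{maintheorem}[{\cite[Theorem B]{MillerPatztPutman}}]
\label{maintheorem:original}
If $\bG$ is a connected reductive group over a field $k$ with relative root system $\Phi$, then
$\HH_i(\bG(k);\St(\bG;\bbF)) = 0$ for every commutative ring $\bbF$ and every $i \leq \bb(\Phi)$.
\end{maintheorem}

Our argument gives a little more at no extra cost:

\begin{maintheorem}
\label{maintheorem:improved}
Theorem \ref{maintheorem:original} holds with $\bb'(\Phi)$ in place of $\bb(\Phi)$.
\end{maintheorem}

\begin{remark}
\label{remark:mu}
The new bound has a uniform description.  For a Dynkin diagram $\Delta$, let $\mu(\Delta)$
be the number of nodes with at most two neighbors.  If $\Phi$ is irreducible with diagram $\Delta$, then
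$\bb'(\Phi) + 1 = \lceil \mu(\Delta)/2 \rceil$.
\end{remark}

\begin{remark}
For $\SO_{n,n}$, Theorem \ref{maintheorem:improved} recovers the range of \cite{AshPutmanSam}, which
Theorem \ref{maintheorem:original} misses by one when $n$ is even.  We do not claim that $\bb'$ is sharp.
The results of \cite{MillerPatztPutman} on $\SL_n(\Z)$ and the double Tits building are not treated here.
\end{remark}

\subsection{Idea of the proof}

The proof in \cite{MillerPatztPutman} uses a spectral sequence that involves all standard Levi subgroups together.
To control it, the inductive hypothesis is enlarged by a surjectivity statement, and three differentials are
analyzed for each of the families $\ty{A}$ and $\ty{B}/\ty{C}/\ty{BC}$ and $\ty{D}$.

We instead enlarge the class of coefficients.  For a set $K$ of nodes of the Dynkin diagram, which we think of as
marked, we tensor $\St(\bG)$ with the top homology of the part of $\Tits(\bG)$ with types in $K$.
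A short exact sequence shows that to prove vanishing, we may pick any unmarked node and treat
two cases: the node is deleted, or it is marked.  Marking a node gains one degree.  Deleting nodes
cuts the diagram into pieces, and the vanishing ranges of the pieces add.  Starting next to a leaf, we therefore mark nodes until the marked
set has been cut off from the rest of the diagram, and then count.

Only two homology groups have to be computed, both in degree $0$.  No surjectivity statement is carried through the
induction, no differential is computed, and the families of root systems are not treated separately.

\subsection{Relation to earlier work}

The idea of tensoring chains on the building with $\St(\bG)$ and applying a theorem of Reeder \cite{Reeder}
comes from \cite[Proposition 4.1]{MillerPatztPutman}.  For $\GL_n$ it was found independently by
Charlton--Radchenko--Rudenko \cite{CharltonRadchenkoRudenko}.  We apply it one type at a time, using the
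type-selected subcomplexes studied by Bj\"orner \cite{Bjorner}.  Our treatment of products follows
\cite[\S 6]{MillerPatztPutman}, and the rank one calculation is the standard one
\cite{LeeSzczarba, MillerPatztPutman}.  Our rank two calculation replaces \cite[Lemma 5.1]{MillerPatztPutman} and
shares with it the use of two apartments that meet in a single chamber.  The pairing that appears in it was
studied by Galatius--Kupers--Randal-Williams \cite{GalatiusKupersRandalWilliams}.

For general linear groups, Miller--Nagpal--Patzt \cite[Theorem 7.2]{MillerNagpalPatzt} had already derived a vanishing line
of slope $1/2$ from Koszulness and low-rank hypotheses.  Claim \ref{claim:delete} in \S \ref{section:induction} is a version of the
fact that stabilizing twice is zero on Steinberg homology \cite{ChurchFarbPutman, AshPutmanSam}.  The form of our induction
resembles the deletion arguments used for independence complexes of graphs, as in \cite{Meshulam}.

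\subsection{Outline}

Background is collected in \S \ref{section:background}.  In \S \ref{section:marked} we attach a number to each
marked diagram and prove two inequalities for it.  The two low-rank calculations are in \S \ref{section:lowrank}, and
the induction is in \S \ref{section:induction}.

\subsection{Conventions}

The field $k$ is fixed.  Algebraic groups and their subgroups are defined over $k$, and ``reductive'' includes
``connected''.  Reduced homology is computed from the augmented chain complex, so $\RH_{-1}(\emptyset) = \Z$.

A {\em diagram} is the Dynkin diagram of a root system with the information about root lengths forgotten, that is, the Coxeter
diagram of its Weyl group.  We identify a set of nodes with the full subdiagram it spans.  An edge is {\em simple}
if its endpoints span $\ty{A}_2$.  A {\em group of type $\Delta$} is a reductive group together with an identification
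of the diagram of its relative root system with $\Delta$.

\section{Buildings and the Steinberg representation}
\label{section:background}

This section lists the standard results that we use.  Let $\bG$ be a group of type $\Delta$.

\subsection{Structure of the building}

We need three facts from Borel--Tits theory.  See \cite[\S 5]{Tits} and \cite[\S 21]{Borel} for the first two
and \cite[Theorems 22.6 and 22.10]{Borel} for the third.
\begin{itemize}
\item[(B1)] The complex $\Tits(\bG)$ is a thick spherical building with diagram $\Delta$.  In particular, each vertex has a {\em type} in $\Delta$, and
each chamber has one vertex of each type.  The group $\bG(k)$ preserves types and is transitive on pairs consisting of an
apartment and a chamber in it.
\item[(B2)] A vertex of type $u$ is a maximal parabolic subgroup $\bP$, and its stabilizer is $\bP(k)$.  A Levi factor $\bL$ of $\bP$
has type $\Delta \setminus \{u\}$.  The map $\bQ \mapsto \bQ \cap \bL$ is an $\bL(k)$-equivariant and type-preserving isomorphism
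from the link of the vertex to $\Tits(\bL)$.
\item[(B3)] Suppose that $\Delta = \Delta_1 \sqcup \Delta_2$ with no edge between $\Delta_1$ and $\Delta_2$.  Then $\bG$ is the almost direct
product of commuting normal subgroups $\bG_1$ and $\bG_2$ of types $\Delta_1$ and $\Delta_2$.  There is a
$\bG_1(k) \times \bG_2(k)$-equivariant and type-preserving isomorphism from $\Tits(\bG)$ to the join $\Tits(\bG_1) \ast \Tits(\bG_2)$.
\end{itemize}
In (B3), one can take $\bG_1$ to be the product of the almost $k$-simple factors belonging to $\Delta_1$, and $\bG_2$ to be the product
of the other factors and the radical.

We orient simplices by ordering the types.  The group $\bG(k)$ then preserves orientations.

\subsection{The theorems of Solomon--Tits and Reeder}

Each apartment is a sphere of dimension $|\Delta|-1$, and its fundamental class in $\St(\bG)$ is called an {\em apartment class}.

\begin{theorem}[{Solomon--Tits \cite{Solomon}; see \cite[Theorem 4.73]{AbramenkoBrown}}]
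\label{theorem:solomontits}
We have $\RH_i(\Tits(\bG)) = 0$ for $i \neq |\Delta|-1$.  The classes of the apartments containing any given chamber
form a $\Z$-basis for $\St(\bG)$.
\end{theorem}

\begin{theorem}[{Reeder \cite[Proposition 1.1]{Reeder}}]
\label{theorem:reeder}
For $\bP$ and $\bL$ as in \textup{(B2)}, the $\bP(k)$-modules $\St(\bG)$ and $\Ind_{\bL(k)}^{\bP(k)} \St(\bL)$ are isomorphic.
\end{theorem}

\begin{remark}
Theorem \ref{theorem:reeder} follows quickly from Theorem \ref{theorem:solomontits}.  Let $\bP^-$ be the opposite parabolic subgroup with
$\bP \cap \bP^- = \bL$.  Restricting cycles to the links of the vertices in the $\bP(k)$-orbit of $\bP^-$ defines a $\bP(k)$-map
$\St(\bG) \rightarrow \Ind_{\bL(k)}^{\bP(k)} \St(\bL)$.  Choose a minimal parabolic $\bB \subset \bP$, and let $\bU$ and $\bU_{\bP}$ and $\bU_{\bL}$ be
the unipotent radicals of $\bB$ and $\bP$ and $\bB \cap \bL$.  By Theorem \ref{theorem:solomontits}, reading off the coefficients of the chambers
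opposite $\bB$ identifies $\St(\bG)$ with $\Z[\bU(k)]$, and likewise $\St(\bL)$ with $\Z[\bU_{\bL}(k)]$.  In these coordinates our map
is induced by the bijection $\bU(k) \cong \bU_{\bP}(k) \times \bU_{\bL}(k)$.
\end{remark}

\subsection{Group homology}

For a group $\Gamma$ and a $\Gamma$-module $M$, set
\[c(\Gamma;M) = \inf \{i \mid \HH_i(\Gamma;M) \neq 0\} \in \{0,1,2,\ldots,\infty\}.\]
If $M$ is free over $\Z$, then so is the bar complex computing $\HH_{\ast}(\Gamma;M)$.  In that case the universal coefficient theorem gives
\begin{equation}
\label{eqn:uct}
c(\Gamma;M \otimes A) \geq c(\Gamma;M) \quad \text{for every abelian group $A$ with trivial action}.
\end{equation}

\section{Marked diagrams}
\label{section:marked}

We now introduce the coefficient modules for our induction and prove the two inequalities that drive it.

\subsection{Type-selected subcomplexes}

Let $\bG$ be a group of type $\Delta$ and let $K \subset \Delta$.  Let $\Tits_K(\bG)$ be the subcomplex of $\Tits(\bG)$ spanned by the
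vertices with types in $K$.  It has dimension $|K|-1$, so
\[\St_K(\bG) = \RH_{|K|-1}(\Tits_K(\bG))\]
is a $\bG(k)$-module that is free over $\Z$.  The extreme cases are $\St_{\emptyset}(\bG) = \Z$ and $\St_{\Delta}(\bG) = \St(\bG)$.

\begin{example}
For $\bG = \GL_{n+1}$ and $K \subset \{1,\ldots,n\}$, the simplices of $\Tits_K(\bG)$ are the flags in $k^{n+1}$ whose members have
dimensions in $K$.  Thus $\St_{\{1\}}(\bG)$ is the kernel of the augmentation $\Z[\mathbb{P}^n(k)] \rightarrow \Z$.
\end{example}

The following is well known (cf.\ \cite{Bjorner}), and we include its proof.

\begin{lemma}
\label{lemma:typeselected}
Let $\bG$ be a group of type $\Delta$ and let $K \subset \Delta$.
\begin{itemize}
\item[(i)] We have $\RH_i(\Tits_K(\bG)) = 0$ for $i \neq |K|-1$.
\item[(ii)] Let $u \in \Delta \setminus K$, and let $\bP$ and $\bL$ be as in \textup{(B2)}.  There is an exact sequence of $\bG(k)$-modules
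\[0 \longrightarrow \St_{K \cup \{u\}}(\bG) \longrightarrow \Ind_{\bP(k)}^{\bG(k)} \St_K(\bL) \longrightarrow \St_K(\bG) \longrightarrow 0,\]
where $\bP(k)$ acts on $\St_K(\bL)$ through its action on the link of $\bP$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u \in \Delta \setminus K$.  A simplex of $\Tits_{K \cup \{u\}}(\bG)$ that is not in $\Tits_K(\bG)$ consists of one vertex of type $u$ and a possibly
empty simplex of its link with types in $K$.  The vertices of type $u$ form the orbit $\bG(k)/\bP(k)$.  By (B2), the long exact sequence of the pair
is therefore
\begin{multline*}
\RH_{i+1}(\Tits_K(\bG)) \longrightarrow \RH_{i+1}(\Tits_{K \cup \{u\}}(\bG)) \longrightarrow \Ind_{\bP(k)}^{\bG(k)} \RH_i(\Tits_K(\bL)) \\
\longrightarrow \RH_i(\Tits_K(\bG)) \longrightarrow \RH_i(\Tits_{K \cup \{u\}}(\bG)).
\end{multline*}
We prove (i) for all groups by induction on $|\Delta \setminus K|$.  The case $K = \Delta$ is Theorem \ref{theorem:solomontits}.
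Otherwise, for $i < |K|-1$ the third and fifth terms above vanish by induction, and hence so does the fourth.  For $i > |K|-1$ there are no
$i$-simplices.  This proves (i).  For $i = |K|-1$ the two outer terms vanish by (i), which proves (ii).
\end{proof}

\subsection{Deleting or marking a node}

The quantity we will estimate is the following.

\begin{definition}
\label{definition:h}
For a diagram $\Delta$ and a subset $K \subset \Delta$, let
\[h(\Delta,K) = |K| + \inf_{\bG}\, c\bigl(\bG(k);\St(\bG) \otimes \St_K(\bG)\bigr),\]
where $\bG$ ranges over all groups of type $\Delta$.
\end{definition}

Theorem \ref{maintheorem:improved} amounts to a lower bound on $h(\Delta,\emptyset)$.  Directly from the definition,
\begin{equation}
\label{eqn:trivial}
h(\Delta,K) \geq |K|.
\end{equation}

\begin{lemma}[Delete or mark]
\label{lemma:deletemark}
For $K \subset \Delta$ and $u \in \Delta \setminus K$, we have
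\[h(\Delta,K) \geq \min\bigl(h(\Delta \setminus \{u\},K),\ h(\Delta,K \cup \{u\})\bigr).\]
\end{lemma}
\begin{proof}
Let $\bG$ have type $\Delta$.  The sequence in Lemma \ref{lemma:typeselected}(ii) stays exact after tensoring with the free
abelian group $\St(\bG)$.  By Theorem \ref{theorem:reeder} and two uses of the projection formula, its middle term becomes
\[\Ind_{\bP(k)}^{\bG(k)} \bigl(\St(\bG) \otimes \St_K(\bL)\bigr) \cong \Ind_{\bL(k)}^{\bG(k)} \bigl(\St(\bL) \otimes \St_K(\bL)\bigr).\]
With Shapiro's lemma, we obtain exact sequences
\begin{multline*}
\HH_i(\bL(k);\St(\bL) \otimes \St_K(\bL)) \longrightarrow \HH_i(\bG(k);\St(\bG) \otimes \St_K(\bG)) \\
\longrightarrow \HH_{i-1}(\bG(k);\St(\bG) \otimes \St_{K \cup \{u\}}(\bG)).
\end{multline*}
The first term is zero if $i+|K| < h(\Delta \setminus \{u\},K)$, and the last is zero if $i+|K| < h(\Delta,K \cup \{u\})$.
\end{proof}

\subsection{Products}

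The second inequality handles disconnected diagrams.

\begin{lemma}[Products]
\label{lemma:products}
Suppose that $\Delta = \Delta_1 \sqcup \Delta_2$ with no edge between $\Delta_1$ and $\Delta_2$.  For $K_1 \subset \Delta_1$ and $K_2 \subset \Delta_2$, we have
\[h(\Delta,K_1 \cup K_2) \geq h(\Delta_1,K_1) + h(\Delta_2,K_2).\]
\end{lemma}
\begin{proof}
Let $\bG$ have type $\Delta$, and let $\bG_1$ and $\bG_2$ be as in (B3).  Set
\[\Gamma = \bG_1(k) \times \bG_2(k), \qquad M = \St(\bG) \otimes \St_{K_1 \cup K_2}(\bG), \qquad M_j = \St(\bG_j) \otimes \St_{K_j}(\bG_j).\]
The isomorphism in (B3) identifies $\Tits_{K_1 \cup K_2}(\bG)$ with $\Tits_{K_1}(\bG_1) \ast \Tits_{K_2}(\bG_2)$.
The top reduced homology of a join is the tensor product of those of its factors, so $M \cong M_1 \otimes M_2$ as $\Gamma$-modules.  These modules are free over $\Z$, so the
K\"unneth formula gives
\[c(\Gamma;M) \geq c(\bG_1(k);M_1) + c(\bG_2(k);M_2).\]

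It remains to check that $c(\bG(k);M) \geq c(\Gamma;M)$.  The product map $\Gamma \rightarrow \bG(k)$ need not be injective or surjective.
However, since the $\bG_j$ commute and are normal, its kernel $C$ is central and its image $\Gamma'$ is normal.  Let $d = c(\Gamma';M)$.
The Hochschild--Serre spectral sequence of $\Gamma' \lhd \bG(k)$ shows that $c(\bG(k);M) \geq d$, so we may assume that $d < \infty$.  That of $C \lhd \Gamma$ has
\[E^2_{pq} = \HH_p(\Gamma';M \otimes \HH_q(C)),\]
with trivial action on $\HH_q(C)$.  By \eqref{eqn:uct} these terms are zero for $p < d$.  Hence
$\HH_d(\Gamma;M) \cong \HH_d(\Gamma';M) \neq 0$, and so $d \geq c(\Gamma;M)$.
\end{proof}

\section{Semisimple ranks one and two}
\label{section:lowrank}

In this section we improve \eqref{eqn:trivial} by one in two cases.  In each case we must show that the
$\bG(k)$-coinvariants of $\St(\bG) \otimes \St_K(\bG)$ are zero.

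\subsection{Rank one}

\begin{lemma}
\label{lemma:rank1}
If $\Delta$ is a single node, then $h(\Delta,\emptyset) \geq 1$.
\end{lemma}
\begin{proof}
Let $\bG$ have type $\Delta$.  By (B1), the building is a set with at least three elements on which $\bG(k)$ acts $2$-transitively.
The differences $x-y$ of distinct elements generate $\St(\bG)$, and they all have the same image $\theta$ in the coinvariants.
The identity $x-z = (x-y)+(y-z)$ gives $\theta = 2\theta$, so $\theta = 0$.
\end{proof}

\subsection{Projective planes}

\begin{lemma}
\label{lemma:rank2}
If $\Delta = \ty{A}_2$ and $t$ is either of its nodes, then $h(\Delta,\{t\}) \geq 2$.
\end{lemma}
\begin{proof}
Let $\bG$ have type $\Delta$.  By (B1), its building is the incidence graph of a projective plane with at least three points on each line.
Call the vertices of type $t$ the points, so $\St_{\{t\}}(\bG)$ is generated by differences of points.  The chambers are the incident pairs $(p,\ell)$, which we orient from the
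point to the line.  The apartments are the hexagons formed by the vertices and sides of a triangle, and (B1) says that $\bG(k)$ is transitive on ordered triangles.

For distinct points $p$ and $q$, write $pq$ for the line through them and define the $1$-chain
\[e(p,q) = (p,pq) - (q,pq).\]
The apartment class of a triangle $(x,y,z)$ is
\[[x,y,z] = e(x,y) + e(y,z) + e(z,x).\]
It is invariant under cyclic permutations.  If $w$ is a third point on the line $xy$, then
\begin{equation}
\label{eqn:cut}
[x,y,z] = [x,w,z] + [w,y,z].
\end{equation}

Write $\equiv$ for equality in the coinvariants of $\St(\bG) \otimes \St_{\{t\}}(\bG)$.  By transitivity, there is a single element $\theta$ of the
coinvariants such that every triangle satisfies
\begin{equation}
\label{eqn:theta}
[x,y,z] \otimes (x-y) \equiv [x,y,z] \otimes (y-z) \equiv [x,y,z] \otimes (z-x) \equiv \theta.
\end{equation}
Adding the three expressions shows that $3\theta = 0$.  The rest of the proof has three steps.

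\begin{step}
\label{step:third}
If $(x,y,z)$ is a triangle and $w$ is a third point on $xy$, then $[x,y,z] \otimes (x-w) \equiv -\theta$.
\end{step}

By \eqref{eqn:cut} and \eqref{eqn:theta},
\[[x,y,z] \otimes (z-w) = [x,w,z] \otimes (z-w) + [w,y,z] \otimes (z-w) \equiv -\theta + \theta = 0.\]
Now add $[x,y,z] \otimes (x-z) \equiv -\theta$.

\begin{step}
\label{step:formula}
Let $\langle -,- \rangle$ be the bilinear form on $1$-chains for which the chambers are orthonormal.  For all $a \in \St(\bG)$ and all
points $p \neq q$, we have
\begin{equation}
\label{eqn:formula}
a \otimes (p-q) \equiv -\langle a, e(p,q) \rangle\, \theta.
\end{equation}
In particular, $\theta$ generates the coinvariants.
\end{step}

Applying Theorem \ref{theorem:solomontits} to the chamber $(p,pq)$, we may assume that $a = [p,y,z]$ with $y$ on $pq$.
If $y \neq q$, then $\langle a, e(p,q) \rangle = 1$ and \eqref{eqn:formula} is Step \ref{step:third}.  If $y = q$, then
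$\langle a, e(p,q) \rangle = 2$ and \eqref{eqn:formula} reads $\theta = -2\theta$, which holds since $3\theta = 0$.

\begin{step}
We have $\theta = 0$.
\end{step}

Fix a triangle $(p,q,r)$.  Summing \eqref{eqn:formula} over the pairs $(p,q)$ and $(q,r)$ and $(r,p)$ gives
\[\langle a, [p,q,r] \rangle\, \theta = 0 \quad \text{for all $a \in \St(\bG)$}.\]
Take $a = [p,y,z]$, where $y$ is a third point on $pq$ and $z$ is a third point on $qr$.  The only common vertex of the two triangles is $p$, and their only common side
is $pq$.  Their apartments thus share only the chamber $(p,pq)$, so $\langle a, [p,q,r] \rangle = 1$ and $\theta = 0$.
\end{proof}

\section{Induction on the Dynkin diagram}
\label{section:induction}

What remains is combinatorics.  We use only the following features of a connected diagram: it is a tree, each node has at most three neighbors,
and at most one edge is not simple.

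\subsection{The estimate}

Recall that $\mu(\Delta)$ counts the nodes of $\Delta$ with at most two neighbors.

\begin{proposition}
\label{proposition:estimate}
Every diagram $\Delta$ satisfies $2h(\Delta,\emptyset) \geq \mu(\Delta)$.
\end{proposition}
\begin{proof}
We induct on $|\Delta|$, the empty diagram being trivial.  By Lemma \ref{lemma:products}, we may assume that $\Delta$ is connected.
The case $|\Delta| = 1$ is Lemma \ref{lemma:rank1}.  If $\Delta = \{s,t\}$, then Lemmas \ref{lemma:deletemark} and \ref{lemma:rank1} and
\eqref{eqn:trivial} give
\[h(\Delta,\emptyset) \geq \min\bigl(h(\{s\},\emptyset),\ h(\Delta,\{t\})\bigr) \geq 1.\]

Assume now that $|\Delta| \geq 3$.  For $X \subset \Delta$, let $\mu_{\Delta}(X)$ be the number of nodes of $X$ that have at most two neighbors in $\Delta$.
Deleting nodes creates no new neighbors, so the inductive hypothesis implies that
\begin{equation}
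\label{eqn:induction}
2h(\Delta \setminus X,\emptyset) \geq \mu(\Delta) - \mu_{\Delta}(X) \quad \text{for all nonempty $X \subset \Delta$}.
\end{equation}
The tree $\Delta$ has two leaves lying on different edges, so some leaf $s$ is joined to its neighbor $t$ by a simple edge.
By Lemma \ref{lemma:deletemark} with $u = t$, the proposition follows from the next two claims.

\begin{claim}
\label{claim:delete}
We have $2h(\Delta \setminus \{t\},\emptyset) \geq \mu(\Delta)$.
\end{claim}

The node $s$ is isolated in $\Delta \setminus \{t\}$.  Lemmas \ref{lemma:products} and \ref{lemma:rank1} and \eqref{eqn:induction} therefore give
\[2h(\Delta \setminus \{t\},\emptyset) \geq 2h(\{s\},\emptyset) + 2h(\Delta \setminus \{s,t\},\emptyset) \geq 2 + (\mu(\Delta)-2).\]

\begin{claim}
\label{claim:mark}
We have $2h(\Delta,\{t\}) \geq \mu(\Delta)$.
\end{claim}

Start with $(J,K) = (\Delta,\{t\})$.  As long as some node $u \in J \setminus K$ other than $s$ is adjacent to $K$, replace $(J,K)$ by whichever of
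\[(J \setminus \{u\},K) \quad \text{and} \quad (J,K \cup \{u\})\]
has the smaller value of $h$, choosing either in case of a tie.  By Lemma \ref{lemma:deletemark}, this never increases $h(J,K)$.  The set $J \setminus K$ shrinks each time, so the
process stops.  Let $(J,K)$ now denote the final pair.

The set $K$ is connected, and it contains $t$ but not $s$.  Let $N$ consist of $K$ and all its neighbors in $\Delta$.  The deleted
nodes are exactly those of $N \setminus (K \cup \{s\})$.  Thus $J$ is the disjoint union of $K \cup \{s\}$ and $\Delta \setminus N$, and no edge joins these two sets.
By Lemma \ref{lemma:products} and \eqref{eqn:induction},
\[2h(\Delta,\{t\}) \geq 2h(J,K) \geq 2h(K \cup \{s\},K) + \mu(\Delta) - \mu_{\Delta}(N).\]
It is therefore enough to show that
\[2h(K \cup \{s\},K) \geq |K|+2 \geq \mu_{\Delta}(N).\]

The first inequality follows from \eqref{eqn:trivial} if $|K| \geq 2$ and from Lemma \ref{lemma:rank2} if $K = \{t\}$.  For the second, let $r$ be the number of nodes of $K$
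with three neighbors in $\Delta$.  Since $K$ spans $|K|-1$ edges, the number of edges leaving $K$ is at most
\[(2|K|+r) - 2(|K|-1) = r+2.\]
Hence $\mu_{\Delta}(N) \leq \mu_{\Delta}(K) + |N \setminus K| \leq (|K|-r) + (r+2) = |K|+2$.
\end{proof}

\begin{example}
Let $\Delta$ be a path with nodes $1,\ldots,n$ in order, and let $s = 1$ and $t = 2$.  The process marks the nodes $2,\ldots,j$ for some $j$, and then deletes $j+1$ if $j<n$.
The piece $\{1,\ldots,j\}$ contributes at least $\max(2,j-1) \geq (j+1)/2$ to $h$, and by induction the piece $\{j+2,\ldots,n\}$ contributes at least $(n-j-1)/2$.
The total is at least $n/2$.
\end{example}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorems \ref{maintheorem:original} and \ref{maintheorem:improved}]
Let $\Delta$ be the diagram of $\Phi$, and let $\Delta_1,\ldots,\Delta_m$ be the diagrams of its irreducible components $\Phi_1,\ldots,\Phi_m$.
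The values of $h$ are integers or $\infty$, so Lemma \ref{lemma:products}, Proposition \ref{proposition:estimate}, and Remark \ref{remark:mu} give
\[h(\Delta,\emptyset) \geq \sum_{j=1}^m \lceil \mu(\Delta_j)/2 \rceil = \sum_{j=1}^m \bigl(\bb'(\Phi_j)+1\bigr) = \bb'(\Phi)+1.\]
Theorem \ref{theorem:solomontits} implies that $\St(\bG;\bbF) \cong \St(\bG) \otimes \bbF$.  By \eqref{eqn:uct},
\[c(\bG(k);\St(\bG;\bbF)) \geq c(\bG(k);\St(\bG)) \geq h(\Delta,\emptyset) > \bb'(\Phi).\]
This is Theorem \ref{maintheorem:improved}.  Theorem \ref{maintheorem:original} follows because $\bb(\Phi) \leq \bb'(\Phi)$.
\end{proof}

\end{document}
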